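\documentclass[reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tcan}{\widetilde{\mathrm{can}}}
\newcommand{\co}{\mathrm{co}}


\begin{document}

\title{A short proof of the correspondence between homogeneous and Galois coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Hopf algebra with invariant functionals, De Commer and Konings showed that connected $I$-Galois objects, up to isomorphism, classify equivariantly absolutely semisimple homogeneous coactions, up to equivariant Morita equivalence. We give a short, self-contained proof, in which $I$-Galois objects play the role of basic algebras. The proof makes no use of invariant functionals, smash products or biduality, and it applies to every Hopf algebra with bijective antipode.
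\end{abstract}

\maketitle

\section*{Introduction}

Free and transitive group actions have Hopf algebraic counterparts in Galois coactions and homogeneous coactions. For compact (quantum) groups acting on operator algebras one can pass from the second kind to the first by a Morita equivalence, see \cite{Was89,DC17}. De Commer and Konings \cite{DCK18} found the algebraic form of this passage. They call a Galois coaction an \emph{$I$-Galois object} when its coinvariants form a direct sum, indexed by $I$, of copies of the ground field. Their main result \cite[Theorem 3.15]{DCK18} matches the connected $I$-Galois objects of a Hopf algebra $H$ with invariant functionals with the equivariant Morita classes of equivariantly absolutely semisimple homogeneous coactions.

The proof in \cite{DCK18}, which is the only one known to us, runs through the dual multiplier Hopf algebra $\hat{H}$. In one direction, a comodule algebra $C$ is enlarged to $(C\#\hat{H})\#H$ by a biduality theorem, and then cut down with the help of a Wedderburn theorem for algebras without unit. The other direction rests on the Galois theory of multiplier Hopf algebras \cite{VDZ99} and on the faithfulness of an averaging operator.

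We show here that none of these tools is needed. We keep the plan of enlarging and cutting down, but we enlarge $C$ only to an algebra of matrices over $C$, chosen so that each simple equivariant module acquires a coinvariant vector. Such a vector produces an idempotent, and the corner defined by these idempotents is Galois for a formal reason: the Galois map is one instance of a natural map which can be tested on simple modules. This is an equivariant version of the construction of the basic ring of a semiperfect ring \cite[\S 27]{AF92}, and uniqueness is proved as for basic rings. We obtain both main theorems of \cite{DCK18}, Theorems 3.4 and 3.15, for all Hopf algebras with bijective antipode. The further results on invariant functionals in \cite[Section 4]{DCK18} are not treated here.

The separate steps have well-known sources. The Morita theory is that of \cite{AM87}, with coactions added as in \cite{CCMT07}. Lemma \ref{LemDescent} is the flat descent argument of \cite{DT89,Schn90}, carried out without a unit, and the comparison of the two Galois maps goes back to \cite{KT81}. That a generating family forces the canonical map to be bijective is familiar for corings \cite{EKGT04}, and freeness of compact quantum group actions is detected by invariant vectors in \cite[Proposition 1.4]{NY18}. Our matrix algebra is an internal endomorphism algebra, as in the theory of module categories \cite{Ost03,DCY13}. Finally, the list of simple modules of a connected $I$-Galois object, and the idea of using it for uniqueness, are from \cite[Lemma 3.14 and Theorem 3.15]{DCK18}. What we need from all these sources is proved below.

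The \emph{first section} fixes terminology and records two standard lemmas. The \emph{second section} characterizes $I$-Galois objects by their simple modules. The \emph{third section} shows that each equivariantly absolutely semisimple Morita class contains exactly one $I$-Galois object, and deduces the correspondence.

\section{Equivariant modules over algebras without unit}

Throughout, $k$ is a field and $(H,\Delta)$ is a Hopf $k$-algebra with counit $\varepsilon$ and \emph{bijective antipode} $S$. This covers the setting of \cite{DCK18}, since a Hopf algebra with a non-zero left invariant functional has bijective antipode \cite{Rad77}.

Comodules are right $H$-comodules, with coaction written $v\mapsto v_{(0)}\otimes v_{(1)}$ and with space of coinvariants
\[
V^{\co}=\{v\in V\mid v_{(0)}\otimes v_{(1)}=v\otimes 1\}.
\]
Unless we say otherwise, a tensor product carries the coaction $v\otimes w\mapsto v_{(0)}\otimes w_{(0)}\otimes v_{(1)}w_{(1)}$. A \emph{comodule algebra} is a comodule $A$ with an associative colinear product; a unit is not required. It has \emph{coinvariant local units} if every finite subset of $A$ is fixed under left and right multiplication by some element of $A^{\co}$.

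By an \emph{equivariant $A$-module} we mean a comodule $M$ with a colinear left action $A\otimes M\rightarrow M$ which is \emph{unital}, that is, $AM=M$. Submodules and morphisms of equivariant modules are always understood to respect the coaction.

In the rest of this section, all comodule algebras have coinvariant local units. Each finite subset of an equivariant module $M$ is then fixed by an element of $A^{\co}$, so submodules are again unital. Moreover, the action gives an isomorphism
\begin{equation}\label{EqFirm}
A\otimes_A M\cong M,
\end{equation}
because $\sum_r a_r\otimes m_r=e\otimes\sum_r a_rm_r$ as soon as $ea_r=a_r$ for all $r$.

\begin{Def}
An equivariant $A$-module $M$ is \emph{simple} if it has exactly two submodules. It is \emph{absolutely simple} if $M_K=K\otimes M$ is a simple $H_K$-equivariant $A_K$-module for every field extension $k\subseteq K$. The comodule algebra $A$ is \emph{equivariantly absolutely semisimple} if every equivariant $A$-module is a direct sum of absolutely simple ones.

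A \emph{complete family} for $A$ is a family $(M_i)_{i\in I}$ of pairwise non-isomorphic absolutely simple equivariant modules such that every equivariant $A$-module is a direct sum of copies of the $M_i$.
\end{Def}

A simple equivariant module is generated by a finite-dimensional subcomodule, so the isomorphism classes of such modules form a set. Hence $A$ is equivariantly absolutely semisimple if and only if it has a complete family. This family lists all simple equivariant modules, and so is unique up to reindexing and isomorphism. As in any semisimple module category, surjective morphisms then split.

\begin{Lem}\label{LemSchur}
Let $M$ be an equivariant $A$-module.
\begin{enumerate}
\item If $e\in A^{\co}$ is an idempotent, then $\Mor(Ae,M)\cong eM^{\co}$, where $m\in eM^{\co}$ corresponds to $a\mapsto am$.
\item If $M$ is absolutely simple, then $\End(M)=k$.
\end{enumerate}
\end{Lem}

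\begin{proof}
(1) The inverse assignment is $f\mapsto f(e)$.

(2) As $M$ is simple, $\End(M)$ is a skew field, so any $f\in\End(M)$ generates a field $K=k(f)$. The kernel of the evaluation map $K\otimes M\rightarrow M$ is a proper submodule of $M_K$, and hence is zero. Thus $f\otimes m=1\otimes f(m)$ for all $m$, which forces $f\in k$.
\end{proof}

\begin{Def}
An \emph{equivariant Morita context} between comodule algebras $A$ and $B$ is a pair of comodules $(P,Q)$, with colinear products making $\left(\begin{smallmatrix} A&P\\ Q&B\end{smallmatrix}\right)$ an associative algebra under matrix multiplication. It is \emph{surjective} if
\[
PQ=A,\qquad QP=B,\qquad AP=P=PB,\qquad BQ=Q=QA,
\]
and \emph{strict} if the products induce isomorphisms
\[
P\otimes_BQ\cong A\cong A\otimes_AA,\qquad Q\otimes_AP\cong B\cong B\otimes_BB.
\]
If a strict context exists, $A$ and $B$ are \emph{equivariantly Morita equivalent}, and we write $A\sim B$.
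\end{Def}

\begin{Lem}\label{LemMorita}
We have $A\sim B$ if and only if there is a surjective context $(P,Q)$ between $A$ and $B$, and $\sim$ is an equivalence relation. For a surjective context, the functors $P\otimes_B-$ and $Q\otimes_A-$ are mutually inverse equivalences between the categories of equivariant modules, and they preserve complete families.
\end{Lem}

\begin{proof}
If $(P,Q)$ is strict, then $(APB,BQA)$ is surjective. Conversely, let $(P,Q)$ be surjective, and suppose that $\sum_r x_ry_r=0$ with $x_r\in P$ and $y_r\in Q$. Choose $\sum_s x_s'y_s'\in PQ=A$ fixing all $x_r$. Then in $P\otimes_BQ$ we have
\[
\sum_r x_r\otimes y_r=\sum_{r,s}x_s'(y_s'x_r)\otimes y_r=\sum_{r,s}x_s'\otimes y_s'(x_ry_r)=0.
\]
So $P\otimes_BQ\cong A$, and by symmetry $Q\otimes_AP\cong B$. Together with \eqref{EqFirm}, this shows that the context is strict and that the two functors are mutually inverse. Being equivalences, they preserve direct sums and simplicity. The same holds for $(P_K,Q_K)$, and $(P\otimes_BM)_K\cong P_K\otimes_{B_K}M_K$. Hence they preserve absolute simplicity, and thus complete families.

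The relation $\sim$ is clearly reflexive and symmetric. If $(P',Q')$ is a surjective context between $B$ and $C$, then $(P\otimes_BP',Q'\otimes_BQ)$ is one between $A$ and $C$, with $(x\otimes x')(y'\otimes y)=x(x'y')y$ and $(y'\otimes y)(x\otimes x')=y'(yx)x'$.
\end{proof}

We will also use that multiplication gives $P\otimes_BBe\cong Pe$ for any idempotent $e\in B^{\co}$.

\section{$I$-Galois objects and their simple modules}

Let $A$ be a comodule algebra, and put $R=A^{\co}$. For $M$ an equivariant $A$-module, or $M=A$, consider the maps
\begin{align*}
\can_M&: A\otimes_RM\rightarrow M\otimes H, & a\otimes m&\mapsto am_{(0)}\otimes m_{(1)},\\
\tcan_M&: A\otimes_RM\rightarrow M\otimes H, & a\otimes m&\mapsto a_{(0)}m\otimes a_{(1)},\\
\mu_M&: A\otimes_RM^{\co}\rightarrow M, & a\otimes m&\mapsto am.
\end{align*}
We have $\can_M=\theta\circ\tcan_M$, where $\theta(m\otimes h)=m_{(0)}\otimes S^{-1}(h)m_{(1)}$ has inverse $m\otimes h\mapsto m_{(0)}\otimes m_{(1)}S(h)$. Therefore
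\begin{equation}\label{EqTwoMaps}
\can_M\textrm{ is bijective}\quad\Longleftrightarrow\quad\tcan_M\textrm{ is bijective}.
\end{equation}

\begin{Def}
The comodule algebra $A$ is \emph{Galois} if $\can_A$ is bijective. It is an \emph{$I$-Galois object} if in addition $A^{\co}=\oplus_{i\in I}kp_i$ for non-zero orthogonal idempotents $p_i$. We then put $A_{ij}=p_iAp_j$.
\end{Def}

Local units are not part of this definition, so we have to produce them.

\begin{Lem}\label{LemDescent}
Let $A$ be an $I$-Galois object. Then $A=\oplus_{i,j}A_{ij}$, so that $A$ has coinvariant local units. Moreover, $\mu_M$ is bijective for every equivariant $A$-module $M$.
\end{Lem}

\begin{proof}
The unitization of $R$ is the directed union of the semisimple algebras $R_F=k1\oplus\bigoplus_{i\in F}kp_i$, for $F\subseteq I$ finite. Hence $\otimes_R=\varinjlim\otimes_{R_F}$ is exact in each variable, on all $R$-modules, unital or not.

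Let $M$ be an equivariant module, or $M=A$. Let $H$ coact on $A\otimes_RM$ and on $M\otimes H$ through the last factor only, so that $\can_M$ is colinear. Since $M^{\co}$ is the kernel of the $R$-linear map $m\mapsto m_{(0)}\otimes m_{(1)}-m\otimes1$, exactness gives $(A\otimes_RM)^{\co}=A\otimes_RM^{\co}$. Also $(M\otimes H)^{\co}=M\otimes1$. So $\mu_M$ is the restriction of $\can_M$ to coinvariants, and it is bijective whenever $\can_M$ is.

For $M=A$ this gives $AR=A$. The same argument for the bijection $\tcan_A$, with $H$ coacting on the first factor of $A\otimes_RA$, gives $RA=A$. Thus $A=\oplus_{i,j}A_{ij}$, and the finite sums of distinct $p_i$ are local units.

Now $\tcan_A$ is right $A$-linear, and \eqref{EqFirm} identifies $\tcan_A\otimes_A\id_M$ with $\tcan_M$. Hence $\tcan_M$ is bijective. By \eqref{EqTwoMaps} so is $\can_M$, and therefore so is $\mu_M$.
\end{proof}

\begin{Prop}\label{PropCrit}
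Let $A$ be a comodule algebra, and let $(p_i)_{i\in I}$ be non-zero orthogonal idempotents in $A^{\co}$. The following are equivalent:
\begin{enumerate}
\item $A$ is an $I$-Galois object with $A^{\co}=\oplus_ikp_i$;
\item $A=\oplus_{i,j}p_iAp_j$, and $(Ap_i)_{i\in I}$ is a complete family for $A$.
\end{enumerate}
In particular, $I$-Galois objects are equivariantly absolutely semisimple.
\end{Prop}

\begin{proof}
Assume (1). Lemma \ref{LemDescent} gives the decomposition of $A$, and shows that every equivariant module
\[
M\cong A\otimes_RM^{\co}\cong\bigoplus_i Ap_i\otimes p_iM^{\co}
\]
is a direct sum of copies of the $Ap_i$. In particular, a non-zero submodule of $Ap_i$ contains a non-zero element of $(Ap_i)^{\co}=kp_i$, and so equals $Ap_i$. Thus $Ap_i$ is simple. It is absolutely simple since (1) is preserved under field extensions. Finally, $\Mor(Ap_i,Ap_j)\cong p_iRp_j=0$ for $i\neq j$.

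Assume (2). By Lemma \ref{LemSchur}, the space $p_iRp_j\cong\Mor(Ap_i,Ap_j)$ is $kp_i$ for $i=j$, and zero otherwise. So $R=\oplus_ikp_i$. For $M=Ap_i$, the map $\mu_M$ is then the isomorphism $A\otimes_Rkp_i\cong Ap_i$. As $\mu$ is natural and compatible with direct sums, $\mu_M$ is bijective for every equivariant module $M$. Take
\[
M=A\otimes H,\qquad a(b\otimes h)=a_{(0)}b\otimes a_{(1)}h,
\]
with coaction $\id\otimes\Delta$; it is unital because $RA=A$. Then $M^{\co}=A\otimes1$ and $\mu_M=\tcan_A$. By \eqref{EqTwoMaps}, $A$ is Galois.
\end{proof}

\section{Morita classes and homogeneous coactions}

In view of Proposition \ref{PropCrit}, we want to realize the simple equivariant modules by idempotents. We first provide them with coinvariant vectors.

\begin{Lem}\label{LemAmplify}
Let $C$ be a comodule algebra with coinvariant local units and a complete family $(M_i)_{i\in I}$. Then $C\sim D$ for a comodule algebra $D$ with coinvariant local units and a complete family $(N_i)_{i\in I}$ such that $N_i^{\co}\neq0$ for all $i$.
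\end{Lem}

\begin{proof}
For each $i$, choose a non-zero finite-dimensional subcomodule $V_i\subseteq M_i$. In a basis, its coaction reads $v_s\mapsto\sum_rv_r\otimes u_{rs}$, with $\Delta(u_{rs})=\sum_tu_{rt}\otimes u_{ts}$. Let $W_i$ be the dual space, with dual basis $(w_r)$ and coaction $w_r\mapsto\sum_sw_s\otimes S^{-1}(u_{rs})$. The antipode identities
\[
\sum_tu_{ts}S^{-1}(u_{rt})=\varepsilon(u_{rs})1=\sum_tS^{-1}(u_{ts})u_{rt}
\]
say that evaluation $V_i\otimes W_i\rightarrow k$ is colinear, and that $\xi_i=\sum_rw_r\otimes v_r\in W_i\otimes V_i$ is coinvariant.

Put $V=\oplus_iV_i$ and $W=\oplus_iW_i$, paired componentwise, and consider
\[
\begin{pmatrix}D&P\\ Q&C\end{pmatrix}=\begin{pmatrix}W\otimes C\otimes V&W\otimes C\\ C\otimes V&C\end{pmatrix}.
\]
To multiply two entries, evaluate any adjacent pair $V\otimes W$ and multiply the two factors $C$. These products are associative and colinear, and they form a surjective context. Inserting a local unit $e\in C^{\co}$ between the two legs of $\sum_{i\in F}\xi_i$, for $F\subseteq I$ finite, gives coinvariant local units for $D$. By Lemma \ref{LemMorita}, we have $C\sim D$, and the modules
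\[
N_i=W\otimes M_i\cong P\otimes_CM_i
\]
form a complete family for $D$. The vector $\xi_i\in W_i\otimes V_i\subseteq N_i$ is non-zero and coinvariant.
\end{proof}

The existence part of the next theorem extends \cite[Theorem 3.4]{DCK18}.

\begin{Theorem}\label{TheoBasic}
Let $C$ be an equivariantly absolutely semisimple comodule algebra with coinvariant local units. Then there are a set $I$ and an $I$-Galois object $A$ with $C\sim A$, and $A$ is unique up to isomorphism of comodule algebras.
\end{Theorem}

\begin{proof}
\emph{Existence.} Take $D$ and $(N_i)_{i\in I}$ as in Lemma \ref{LemAmplify}, and let $0\neq\xi_i\in N_i^{\co}$. The morphism $D\rightarrow N_i$, $d\mapsto d\xi_i$, is non-zero, hence surjective, and so has a section $s_i$. The element $e_i=s_i(\xi_i)$ is coinvariant and satisfies $e_i\xi_i=\xi_i$. Therefore
\[
e_i^2=s_i(e_i\xi_i)=e_i,\qquad De_i=s_i(D\xi_i)\cong N_i.
\]
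Form the external direct sums
\[
A=\bigoplus_{i,j}e_iDe_j,\qquad P=\bigoplus_ie_iD,\qquad Q=\bigoplus_jDe_j,
\]
viewed as spaces of matrices, columns and rows over $D$, with the entrywise coaction. Let $p_i\in A$ be the matrix whose only non-zero entry is $e_i$, in position $(i,i)$. The $p_i$ are orthogonal coinvariant idempotents with $A=\oplus_{i,j}p_iAp_j$.

The equivariant module $D$ is a sum of images of morphisms $De_i\rightarrow D$. By Lemma \ref{LemSchur}(1), this gives $D=\sum_iDe_iD=QP$. The other conditions for $(P,Q)$ to be a surjective context between $A$ and $D$ are immediate, so $A\sim D\sim C$. By Lemma \ref{LemMorita}, the modules
\[
P\otimes_DDe_i\cong Pe_i\cong Ap_i
\]
form a complete family for $A$. Proposition \ref{PropCrit} now shows that $A$ is an $I$-Galois object.

\emph{Uniqueness.} Let $A$ be an $I$-Galois object and $B$ a $J$-Galois object, with idempotents $p_i$ and $q_j$, and let $(P,Q)$ be a surjective context between them. By Proposition \ref{PropCrit} and Lemma \ref{LemMorita}, both $(Ap_i)_{i\in I}$ and $(Pq_j)_{j\in J}$ are complete families for $A$. We may thus identify $J$ with $I$ in such a way that $Ap_i\cong Pq_i$. By Lemma \ref{LemSchur}(1), these isomorphisms have the form
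\begin{equation}\label{EqIso}
Ap_i\rightarrow Pq_i,\qquad a\mapsto ax_i,
\end{equation}
with $x_i\in p_iPq_i$ coinvariant. Applying $Q\otimes_A-$, we see that $Qp_i\rightarrow Bq_i$, $y\mapsto yx_i$, is an isomorphism as well. So there is a coinvariant $y_i\in Qp_i$ with $y_ix_i=q_i$. The elements $x_iy_i$ and $p_i$ have the same image under \eqref{EqIso}, whence $x_iy_i=p_i$ and $q_iy_i=y_i$. It follows that the colinear maps
\[
A_{ij}\rightarrow B_{ij},\quad a\mapsto y_iax_j,\qquad\qquad B_{ij}\rightarrow A_{ij},\quad b\mapsto x_iby_j
\]
are mutually inverse, and add up to an isomorphism of comodule algebras $A\cong B$.
\end{proof}

It remains to see which of these Morita classes contain a homogeneous coaction.

\begin{Def}
A comodule algebra $C$ is \emph{homogeneous} if it has a unit $1\neq0$ and $C^{\co}=k1$. An $I$-Galois object $A$ is \emph{connected} if $I\neq\emptyset$ and $A_{ij}\neq0$ for all $i,j\in I$.
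\end{Def}

\begin{Theorem}\label{TheoMain}
Let $H$ be a Hopf algebra with bijective antipode, for instance one with invariant functionals. If $A$ is a connected $I$-Galois object, the equivariant Morita class of $A_{ii}$ does not depend on $i\in I$. The map $[A]\mapsto[A_{ii}]$ is a bijection
\begin{itemize}
\item from the isomorphism classes of connected $I$-Galois objects, with $I$ ranging over all sets,
\item to the equivariant Morita classes of homogeneous, equivariantly absolutely semisimple comodule algebras.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $A$ be a connected $I$-Galois object, and fix $i$. For each $j$, the submodule $Ap_iAp_j$ of the simple module $Ap_j$ contains $A_{ij}\neq0$, and so equals $Ap_j$. Hence $Ap_iA=A$, and $(Ap_i,p_iA)$ is a surjective context between $A$ and $A_{ii}$. Thus
\[
A_{ii}\sim A\qquad\textrm{for all }i\in I.
\]
By Proposition \ref{PropCrit} and Lemma \ref{LemMorita}, $A_{ii}$ is equivariantly absolutely semisimple. It is homogeneous, since it has unit $p_i$ and coinvariants $kp_i$. So the map is well-defined, and it is injective by the uniqueness in Theorem \ref{TheoBasic}.

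Let now $C$ be homogeneous and equivariantly absolutely semisimple. Theorem \ref{TheoBasic} provides an $I$-Galois object $A$ and a surjective context $(P,Q)$ between $A$ and $C$. Here $I\neq\emptyset$, since $C\neq0$. The equivariant module $C$ is semisimple with $\End(C)\cong C^{\co}=k1$, so it is simple. Fix $i$, and put $L=Ap_iA$. Then $QLP$ is a submodule of $C$, and it is non-zero because
\[
P(QLP)Q=ALA=L\neq0.
\]
So $QLP=C$, and $L=PCQ=A$. For every $j$ we then have $p_j\in p_jLp_j=A_{ji}A_{ij}$, so that $A_{ij}\neq0$. Hence $A$ is connected, and $A_{ii}\sim A\sim C$. This proves surjectivity.
\end{proof}

\end{document}
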